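\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hp}{{\mathbb H}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Heat Conduction in Fibonacci and Sturmian Harmonic Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary heat current through a harmonic chain of $N$ masses arranged according to the Fibonacci sequence, or any Sturmian sequence of bounded type. With free ends the current has order $(\log N)^{-1/2}$ for every phase. With fixed ends its phase average has order $(\log N)^{-3/2}$, and the same holds for every phase up to a power of $\log\log N$.
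\end{abstract}

\maketitle

\section{Introduction}

A classical model of heat flow in an insulator is a chain of masses and springs whose ends touch reservoirs at different temperatures. For linear springs the stationary current is given by an explicit integral, which we recall first.

Let $M=\operatorname{diag}(m_1,\dots,m_N)$ and $\Gamma=\operatorname{diag}(\gamma_L,0,\dots,0,\gamma_R)$, with $m_j,\gamma_L,\gamma_R>0$. Let $\Phi$ be the tridiagonal matrix with off-diagonal entries $-1$ and diagonal $(1+\kappa,2,\dots,2,1+\kappa)$. Here $\kappa=1$ describes \emph{fixed ends} and $\kappa=0$ describes \emph{free ends}. The displacements obey $M\ddot q=-\Phi q-\Gamma\dot q+\text{noise}$, where independent white noises of strengths $2\gamma_LT_L$ and $2\gamma_RT_R$ act on the first and the last mass. The stationary current is $(T_L-T_R)J_N$, where
\begin{equation}\label{e.J}
J_N=\frac1{2\pi}\int_0^\infty\cT_N(\omega)\,d\omega,\qquad \cT_N(\omega)=4\gamma_L\gamma_R\,\omega^2|G_{1N}(\omega)|^2,
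\end{equation}
and $G(z)=(\Phi-z^2M-iz\Gamma)^{-1}$; see \cite{CL,Dh}.

Fourier's law would mean that $J_N$ has order $1/N$. For constant or periodic masses, $J_N$ does not decay at all \cite{RLL,CL}. For independent random masses and fixed ends, Ajanki and Huveneers \cite{AH} proved that its mean has order $N^{-3/2}$. Verheggen \cite{V} obtained $N^{-1/2}$ for the reservoirs of Rubin and Greer \cite{RG}.

The corresponding question for quasicrystals has been studied numerically \cite{Ma,TO}. For the Fibonacci chain with fixed ends, Torikai and Odagaki \cite{TO} reported $J_N\sim(\log N)^{-1}$. They explained this by a law going back to Luck and Petritis \cite{LP}: the total bandwidth of the $n$th periodic approximant, in the variable $\omega^2$, behaves like $1/n$. On the rigorous side, the spectrum is known to have zero measure \cite{BIST}. The decay of electronic conductance is related to periodic approximants in \cite{BJLP}, and power laws for an electronic Fibonacci model are discussed in \cite{Ya}. We know of no rigorous rate for \eqref{e.J}.

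We consider the following masses. Fix $m_a\ne m_b$ and an irrational $\alpha\in(0,1)$ with bounded partial quotients. For a phase $\varphi\in[0,1)$, put
$$
m_j=\begin{cases}m_a&\text{if } j\alpha+\varphi \bmod 1\in[1-\alpha,1),\\ m_b&\text{otherwise.}\end{cases}
$$
The Fibonacci chain $abaab\ldots$ corresponds to $\alpha=(\sqrt5-1)/2$ and $\varphi=0$. In Theorems~\ref{t.main} and~\ref{t.mean} we prove that, uniformly in $\varphi$,
\begin{align*}
&\text{free ends:}&& J_N(\varphi)\asymp(\log N)^{-1/2},\\
&\text{fixed ends:}&& (\log N)^{-3/2}\lesssim J_N(\varphi)\lesssim\Big(\frac{\log\log N}{\log N}\Big)^{3/2},\qquad
\int_0^1J_N\,d\varphi\asymp(\log N)^{-3/2}.
\end{align*}
Thus the exponents are those of the random chain, with $N$ replaced by $\log N$. The bandwidth law is correct (Theorem~\ref{t.bands}), but the current does not follow it, because a fixed end transmits low frequencies poorly. We do not decide whether the factor $(\log\log N)^{3/2}$ really occurs for some phases.

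The logarithm comes from the invariant $I$ of the trace map \cite{KKT}, which here is a multiple of $\omega^4$. For Fibonacci operators, the local dimension of the spectrum falls short of one by an amount of order $\sqrt I$ when $I$ is small. See \cite{DG}, and \cite{Ye,DMY} for invariants that vary with the spectral parameter. We need a counterpart of this principle at finite scales, uniformly as $I\to0$, and we derive it from rotation numbers and conformal maps onto comb domains.

Throughout, $c,C$ and the constants in $\lesssim$ and $\asymp$ are positive and depend only on $\alpha,m_a,m_b,\gamma_L,\gamma_R$. The length $N$ is large, $m_-=\min(m_a,m_b)$, and $\Hp$ is the upper half-plane. Standard background is collected in Appendix~\ref{a}.

\section{Transfer Matrices, Invariant, and Periodic Approximants}

For a solution of $u_{j+1}+u_{j-1}=(2-m_j\omega^2)u_j$, put $d_j=(u_j-u_{j+1})/\omega$. Then
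\begin{equation}\label{e.A}
\binom{u_j}{d_j}=A_{m_j}(\omega)\binom{u_{j-1}}{d_{j-1}},\qquad
A_m(\omega)=\begin{pmatrix}1&0\\ m\omega&1\end{pmatrix}\begin{pmatrix}1&-\omega\\0&1\end{pmatrix}.
\end{equation}
For a word $w$ over $\{a,b\}$, let $A_w$ be the product of these matrices, with the first letter acting first. Write $x_w=\frac12\tr A_w$, and let $e^{|w|L_w}$ be the spectral radius of $A_w$. For $\omega\ge0$ we lift the action of $A_w(\omega)$ on directions continuously from the identity at $\omega=0$, and we denote its rotation number by $\theta_w(\omega)$. Both shears in \eqref{e.A} turn directions counterclockwise as $\omega$ grows, so $\theta_w$ is nondecreasing.

\subsection{Preliminary Facts About Periodic Chains}

By Floquet theory \cite[Chapter~7]{Te}, the set
$$
\sigma_w=\{\omega\ge0:|x_w(\omega)|\le1\}\subset[0,2/\sqrt{m_-}]
$$
consists of $|w|$ bands, which may touch. The first band starts at $0$. The squares of the points of $\sigma_w$ form the spectrum of $-M^{-1}\Delta$ for the periodic chain $w^\infty$. The function $\theta_w$ increases strictly by $\pi$ across each band and is constant on each gap. The function $L_w\ge0$ is continuous in the complex plane and harmonic off $\pm\sigma_w$.

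Since $x_w$ has only real zeros, all in $[-2/\sqrt{m_-},2/\sqrt{m_-}]$, we have $L_w(z)\ge\log(m_-|z|^2-4)-\log2$ for large $|z|$. Fix $R$ with $m_-R^2\ge8$ such that $L_w>10$ on $\{|z|\ge R\}$ for all $w$. For $0\le\omega\le R$, each letter turns every direction by an angle comparable to $\omega$. Hence
\begin{equation}\label{e.theta}
\theta_w(\omega)\asymp|w|\,\omega,\qquad 0\le\omega\le R.
\end{equation}

All roots of $x_w^2-1$ are real. By the Marchenko--Ostrovskii representation \cite{MO}, \cite[\S\S1--2]{EY}, it follows that $x_w=\cos(|w|\Theta_w)$, where $\Theta_w$ maps $\Hp$ conformally onto the half-strip $\{|\Re\zeta|<\pi,\ \Im\zeta>0\}$ with finitely many vertical slits removed. Moreover, $\Im\Theta_w=L_w$, and $\Theta_w=\theta_w/|w|+iL_w$ on $[0,\infty)$. Bands are mapped to the base of this comb, and gaps are mapped to the slits.

\begin{lemma}\label{l.max}
We have $L_w(z)\ge10\Im z/R$ for $z\in\Hp$ with $|z|\le R$. If $(\omega_-,\omega_+)\subset[0,R]$ is disjoint from $\sigma_w$, then $L_w\gtrsim\omega_+-\omega_-$ at its midpoint.
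\end{lemma}

\begin{proof}
The first claim is the maximum principle in the half-disk. For the second, apply the maximum principle in the disk $|z|<R$ slit along $\R\setminus(\omega_-,\omega_+)$. It gives $L_w(z)\ge(5/R)\Re\sqrt{(z-\omega_-)(\omega_+-z)}$.
\end{proof}

\subsection{Christoffel Pairs and the Trace Map}

Let $(U_0,V_0)=(b,a)$, $W_k=U_kV_k$ and $Q_k=|W_k|$. The next pair $(U_{k+1},V_{k+1})$ is $(W_k,V_k)$ if the proportion of $a$'s in $W_k$ is less than $\alpha$, and $(U_k,W_k)$ otherwise. The properties (W1)--(W3) of these words are listed in Appendix~\ref{a}.

The trace of the commutator of $A_{U_k}$ and $A_{V_k}$ does not depend on $k$. We write it as $2+4\varepsilon^2$, so that $I=\varepsilon^2$. By Fricke's identity, for $(U,V)=(U_k,V_k)$ the numbers $x_{UV}$ and $x_{UV^{-1}}:=\frac12\tr(A_UA_V^{-1})$ are the two roots $x$ of
\begin{equation}\label{e.fricke}
x_U^2+x_V^2+x^2-2x_Ux_Vx-1=\varepsilon^2 .
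\end{equation}
The trace map exchanges these roots. Since $x_{ba^{-1}}=1$, we find
$$
\varepsilon=|x_a-x_b|=\tfrac12|m_a-m_b|\,\omega^2 .
$$
The following is a quantitative form of S\"ut\H{o}'s escape criterion \cite{Su}.

\begin{lemma}\label{l.escape}
Let $0<\omega\le R$ and $|x_{U_k}(\omega)|,|x_{V_k}(\omega)|\ge1$. Then $L_{W_n}(\omega)\gtrsim\omega/Q_k$ for all $n\ge k$. In particular, $\sigma_{W_n}\subset\sigma_{U_k}\cup\sigma_{V_k}$ for $n\ge k$.
\end{lemma}

\begin{proof}
Let $(U,V)$ be the first pair with $|x_U|,|x_V|\ge1$. The number $x_{UV^{-1}}$ is either $1$ or the half-trace of the word discarded from the previous pair. By minimality, $|x_{UV^{-1}}|\le1\le|x_Ux_V|$. So $x_{UV}$ is the root of \eqref{e.fricke} of larger modulus:
$$
|x_{UV}|=|x_Ux_V|+\sqrt{(x_U^2-1)(x_V^2-1)+\varepsilon^2}.
$$
The next pair again satisfies $|x_U|,|x_V|\ge1$ and $|x_{UV^{-1}}|\le|x_Ux_V|$. Thus the formula holds for all later pairs.

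With $\lambda_w=|w|L_w$, it shows that $\lambda_{W_i}\ge\lambda_{U_i}+\lambda_{V_i}$ for $i\ge k$, and that $\lambda_{W_k}\ge\operatorname{arccosh}(1+\varepsilon)\gtrsim\omega$. By (W2), $W_n$ contains $\gtrsim Q_n/Q_k$ blocks $W_k$. Hence $\lambda_{W_n}\gtrsim\omega Q_n/Q_k$.
\end{proof}

\subsection{A Model-Independent Inequality}

Call an element $X$ of the universal cover of $\mathrm{SL}(2,\R)$ \emph{positive} if $\rot X>0$. In that case put $r(X)=\min(\pi,\rot X)$.

\begin{lemma}\label{l.pos}
Let $X,Y$ be positive, with commutator of trace $2+4\varepsilon^2$, $\varepsilon\ge0$. Then $XY$ is positive, and
$$
r(XY)\ge\min\big(\pi,\ r(X)+r(Y)\big),\qquad r(XY)\ge\min\big(\pi,\sqrt{2\varepsilon}\big).
$$
\end{lemma}

\begin{proof}
Positive elements move every point of $\R$ to the right, so $\rot XY\ge\max(\rot X,\rot Y)$. We may therefore assume that the rotation numbers $\rho_1,\rho_2,\rho$ of $X,Y,XY$ all lie in $(0,\pi)$. Then all three elements are elliptic. If $t$ is the hyperbolic distance between the fixed points of $X$ and $Y$, then
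$$
\cos\rho=\cos\rho_1\cos\rho_2-\sin\rho_1\sin\rho_2\cosh t,\qquad \varepsilon=\sin\rho_1\sin\rho_2\sinh t .
$$
Thus $\cos\rho\le1-\varepsilon$, which gives $\rho\ge\sqrt{2\varepsilon}$. Also $\cos\rho\le\cos(\rho_1+\rho_2)$, which gives $\rho\ge\rho_1+\rho_2$ if $\rho_1+\rho_2\le\pi$.

The case $\rho_1+\rho_2>\pi$ cannot occur. Indeed, lowering the angle of $Y$ to $\pi-\rho_1$, with the same fixed point, does not increase $\rot XY$. It produces a positive product of half-trace at most $-1$, and such an element has rotation number at least $\pi$.
\end{proof}

\section{The Measure of the Band Spectrum}

In this section we write $\sigma_n=\sigma_{W_n}$ and prove the following result.

\begin{theorem}\label{t.bands}
There is $y_0>0$ such that, for all $n$,
\begin{align}
\big|[0,y]\setminus\sigma_n\big|&\le Cy^3\log Q_n&&(0<y\le y_0),\label{e.low}\\
\big|[y,2y]\cap\sigma_n\big|&\le Cy\,Q_n^{-cy^2}&&(y>0).\label{e.up}
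\end{align}
Consequently, for $s=0,1,2$,
\begin{equation}\label{e.mom}
\int_{\sigma_n}\omega^s\,d\omega\asymp(\log Q_n)^{-(s+1)/2}.
\end{equation}
\end{theorem}

The case $s=1$ is the bandwidth law mentioned in the introduction.

\subsection{Counting Long Gaps}

\begin{prop}\label{p.gaps}
Let $0<y\le y_0$, and let $g$ range over the components of $[0,y]\setminus\sigma_n$. Then $|g|\lesssim y^2$, and for $0<\eta\le y^2$,
$$
\sum_g\min(|g|,\eta)\lesssim y^3\log\big(2+\eta Q_n/y^2\big).
$$
\end{prop}

\begin{proof}
Take $y_0$ so small that $\varepsilon^2<1/2$ on $[0,y_0]$. We claim that for a large constant $C_1$ and $0\le k\le n$,
\begin{equation}\label{e.count}
\#\{g:|g|>C_1y^2/Q_k\}\lesssim yQ_k .
\end{equation}
Let $\omega$ be the midpoint of such a component. By Lemma~\ref{l.max}, $L_{W_n}(\omega)\ge cC_1y^2/Q_k$.

Let $k\le i\le n$ and $\{w,w'\}=\{U_i,V_i\}$. If $A_w(\omega)$ is elliptic, conjugate it to a rotation. In that basis, the trace of the commutator equals $2+\sin^2\theta_w\,(\|A_{w'}\|-\|A_{w'}\|^{-1})^2$. Hence $\log\|A_{w'}\|\le\varepsilon/|\sin\theta_w|$. Writing $W_n$ as a concatenation of copies of $w$ and $w'$, we get
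$$
L_{W_n}(\omega)\lesssim\frac{y^2}{Q_k|\sin\theta_w|}.
$$
For large $C_1$, it follows that $\theta_w(\omega)$ is within $\pi/6$ of $\pi\Z$. This is also true if $A_w(\omega)$ is not elliptic.

Let $\ell(w)$ be the integer nearest to $\theta_w(\omega)/\pi$. Let $X,Y$ be the lifts for $U_i,V_i$, shifted by $-\pi\ell(U_i)$ and $-\pi\ell(V_i)$. Their half-traces are at least $\sqrt3/2$, so both roots of \eqref{e.fricke} are positive. Thus $\rot YX\in2\pi\Z+(-\pi/2,\pi/2)$. By \eqref{e.qm}, $|\rot YX|\le4\pi/3$. Hence $|\rot YX|<\pi/2$, that is,
$$
\ell(W_i)=\ell(U_i)+\ell(V_i),\qquad k\le i\le n.
$$

So the pair $(\ell(U_k),\ell(V_k))$ determines $\theta_{W_n}(\omega)/\pi$ linearly. This last number is a positive integer, and it is different for different components. Both entries of the pair are nondecreasing in $\omega$. Therefore the sums $\ell(U_k)+\ell(V_k)$ are distinct positive integers for the components counted in \eqref{e.count}. By \eqref{e.theta} they are $\lesssim yQ_k$, which proves the claim.

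For $k=0$ and small $y_0$, \eqref{e.count} shows that no component is longer than $C_1y^2/Q_0$. By \eqref{e.theta}, there are $\lesssim yQ_n$ components in all. Let $k_1$ be the largest $k\le n$ with $y^2/Q_k\ge\eta$, or $0$ if there is none. Divide the components into classes using the thresholds $C_1y^2/Q_k$, $k_1\le k\le n$. Each class contributes $\lesssim y^3$ to the sum. By (W1), there are $\lesssim\log(2+\eta Q_n/y^2)$ classes.
\end{proof}

\subsection{Finding Tall Slits}

All gaps of a Sturmian operator that are allowed by gap labelling are open \cite{BBL}. We need a quantitative statement of this kind.

\begin{prop}\label{p.slit}
Let $0<t\le\pi/2$, and let $E\subset[t,2t]$ be an interval with $|E|\ge C/(tQ_n)$. Then the comb of $W_n$ has a slit of height at least $ct^2|E|$ whose foot lies in the middle third of $E$.
\end{prop}

\begin{proof}
Let $\Lambda$ be a large constant. Take $k$ minimal with $Q_k\ge\Lambda/|E|$, and $j$ minimal with $Q_j\ge\Lambda Q_k/t$. Then $Q_j\le4\Lambda^2/(t|E|)$. So $j\le n$ if the constant $C$ in the hypothesis is $4\Lambda^2$.

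Choose $\omega_*$ such that $\theta_{W_n}(\omega_*)/Q_n$ is the center of $E$. Let $\ell(U_k)$ and $\ell(V_k)$ be integers nearest to $\theta_{U_k}(\omega_*)/\pi$ and $\theta_{V_k}(\omega_*)/\pi$. Extend $\ell$ additively to concatenations of $U_k$ and $V_k$, and put $\vartheta_w=\theta_w-\pi\ell(w)$. Since $0\le\ell(w)\le|w|$, we have $\vartheta_w(0)\le0\le\vartheta_w(R)$.

Suppose $W_n$ consists of $p$ copies of $U_j$ and $q$ copies of $V_j$. By continuity, there is $\omega_1\in[0,R]$ with
$$
p\,\vartheta_{U_j}(\omega_1)+q\,\vartheta_{V_j}(\omega_1)=0 .
$$
By \eqref{e.qm}, $|\vartheta_{W_n}|\lesssim Q_n/Q_k$ at both $\omega_*$ and $\omega_1$. For large $\Lambda$, the point $\theta_{W_n}(\omega_1)/Q_n$ therefore lies in the middle third of $E$. By \eqref{e.theta}, $\omega_1\gtrsim t$, and hence $\sqrt{\varepsilon(\omega_1)}\gtrsim t$.

We claim that $\vartheta_{U_j}(\omega_1)=\vartheta_{V_j}(\omega_1)=0$. Otherwise these numbers have opposite signs, and by symmetry we may assume that the first is positive. For $k\le i\le j$, let $X_i$ be the lift of $A_{U_i}(\omega_1)$ shifted by $-\pi\ell(U_i)$. Let $Y_i$ be the inverse of the lift of $A_{V_i}(\omega_1)$ shifted by $-\pi\ell(V_i)$. Then $X_j$ and $Y_j$ are positive. The pair $(X_i,Y_i)$ is either $(Y_{i+1}X_{i+1},Y_{i+1})$ or $(X_{i+1},X_{i+1}Y_{i+1})$, according to the move made at step $i$.

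By Lemma~\ref{l.pos}, all these elements are positive, and one of $r(X_{j-1})$, $r(Y_{j-1})$ is $\gtrsim t$. At each further step backward, the vector $(r(X_i),r(Y_i))$ is, up to truncation at $\pi$, at least the previous vector multiplied by the elementary matrix of that move. By (W2),
$$
r(X_k),\ r(Y_k)\ \ge\ \min(\pi,\ ctQ_j/Q_k)\ =\ \pi
$$
for large $\Lambda$. Thus $\vartheta_{U_k}(\omega_1)\ge\pi$ and $\vartheta_{V_k}(\omega_1)\le-\pi$. At $\omega_*$, both functions have modulus at most $\pi/2$. By monotonicity, the first inequality gives $\omega_1>\omega_*$ and the second gives $\omega_1<\omega_*$. This contradiction proves the claim.

It follows that $|x_{U_j}(\omega_1)|,|x_{V_j}(\omega_1)|\ge1$. Lemma~\ref{l.escape} now gives $L_{W_n}(\omega_1)\gtrsim t/Q_j\gtrsim t^2|E|$. So $\Theta_{W_n}(\omega_1)$ lies on a slit with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.bands}]
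The bound \eqref{e.low} is Proposition~\ref{p.gaps} with $\eta=y^2$.

To prove \eqref{e.up}, let $v=\Im\Theta_{W_n}^{-1}$ on the comb, and let $v=0$ elsewhere in $\overline\Hp$. This function is continuous and subharmonic. For an interval $E\subset[0,\pi]$ with center $c_E$, put
$$
S(E)=\sup\{v(\zeta)/\Im\zeta:\ \zeta\in\Hp,\ |\zeta-c_E|\le|E|\}.
$$
Then $S$ is monotone under inclusion, and $S\le R/10$ by Lemma~\ref{l.max}. On the base of the comb, the derivative of $\Theta_{W_n}^{-1}$ is the limit of $v/\Im\zeta$. Hence
\begin{equation}\label{e.flux}
\big|\{\omega\in\sigma_n:\theta_{W_n}(\omega)/Q_n\in E\}\big|\le S(E)\,|E| .
\end{equation}

Let $E$ be as in Proposition~\ref{p.slit}. Let $f$ be the foot of the slit, and let $h=ct^2|E|$, where we decrease $c$ so that $h\le|E|/10$. Consider the two quarter-disks in $\Hp$ with center $f$ and radius $h$. On each of them, $v$ vanishes on both straight sides and is at most $S(E)h$ on the arc. The harmonic measure of the arc of the unit quarter-disk is $O(\Re\zeta\,\Im\zeta)$ near the corner. Therefore
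$$
v(\zeta)\le CS(E)\,\frac{|\zeta-f|}{h}\,\Im\zeta\qquad\text{for }|\zeta-f|\le h/2 .
$$
So there is an absolute constant $\tau\in(0,1/2)$ such that the interval $E'$ of length $\tau h$ centered at $f$ satisfies $S(E')\le S(E)/2$.

Put $p=|E'|/|E|=\tau ct^2$ and $\beta=p/8$. The two components $E_1,E_2$ of $E\setminus E'$ have length at least $|E|/4$. Since $4^\beta\le1+p/4$ and $p^{-\beta}\le1.1$,
$$
\sum_{F\in\{E_1,E',E_2\}}S(F)|F|^{1-\beta}\le S(E)|E|^{1-\beta}\Big(4^\beta(1-p)+\tfrac12p^{1-\beta}\Big)\le S(E)|E|^{1-\beta}.
$$
Start from $[t,2t]$ and subdivide in this way until all pieces are shorter than $\delta=C/(tQ_n)$. By \eqref{e.flux}, the part of $\sigma_n$ lying over $[t,2t]$ has measure at most
$$
C\delta^\beta t^{1-\beta}=Ct\big(C/(t^2Q_n)\big)^\beta\lesssim t\,Q_n^{-\beta},
$$
because $\beta\asymp t^2$. By \eqref{e.theta}, the set $[y,2y]\cap\sigma_n$ lies over boundedly many such intervals, with $t\asymp y$. This proves \eqref{e.up}.

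Summing \eqref{e.up} over dyadic $y$ gives the upper bound in \eqref{e.mom}. The lower bound follows from \eqref{e.low} with $y=c(\log Q_n)^{-1/2}$.
\end{proof}

\section{The Heat Current for Individual Phases}

We now apply these estimates to the finite chain.

\begin{theorem}\label{t.main}
For all large $N$ and every phase $\varphi$, the following hold.
\begin{enumerate}
\item With free ends, $J_N\asymp(\log N)^{-1/2}$.
\item With fixed ends, $(\log N)^{-3/2}\lesssim J_N\lesssim(\log\log N/\log N)^{3/2}$.
\end{enumerate}
\end{theorem}

From now on, $n$ is minimal with $Q_n>N$, and we write $Q=Q_n\asymp N$ and $\sigma=\sigma_n$. By (W3), we may extend $m_1,\dots,m_N$ to a shift of the periodic sequence $W_n^\infty$. Put $B_j=A_{m_j}\cdots A_{m_1}$.

Let $u=G(\omega)\delta_N$, and define $u_0$ and $u_{N+1}$ by the difference equation. The first and last rows of $G^{-1}u=\delta_N$ become $(u_0,d_0)^T=u_1\mathbf l$ and $\omega\,\mathbf r\,(u_N,d_N)^T=1$, where
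$$
\mathbf l=(1-\kappa+i\gamma_L\omega,\ i\gamma_L-\kappa/\omega)^T,\qquad \mathbf r=(\kappa/\omega-i\gamma_R,\ -1).
$$
Let $P_L$ have columns $\Re\mathbf l,\Im\mathbf l$, and let $P_R$ have rows $\Re\mathbf r,\Im\mathbf r$. Their determinants are $\gamma_L$ and $-\gamma_R$. Hence
\begin{equation}\label{e.T}
\cT_N=\frac{4\gamma_L\gamma_R}{|\mathbf rB_N\mathbf l|^2}=\frac{4\gamma_L\gamma_R}{2\gamma_L\gamma_R+\|P_RB_NP_L\|_{\mathrm{HS}}^2}.
\end{equation}
In particular, $\cT_N\le1$, and $\cT_N\lesssim\omega^{-4}\|B_N\|^{-2}$ on $(0,R]$.

\subsection{Lower Bounds}

When $|x_{W_n}(\omega)|<1$, take the Floquet solution with $\xi_j=d_j/u_j\in\Hp$. Normalize it by $\Im(d_j\bar u_j)=1$, and put
$$
K_j(\omega)=|u_j|^2+|d_j|^2=\frac{1+|\xi_j|^2}{\Im\xi_j}.
$$
The next lemma is a low-frequency version of a bound of Deift and Simon \cite{DS}. Bounds of this type are applied to conductance in \cite{BJLP}.

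\begin{lemma}\label{l.K}
We have $\|B_j\|^2\le K_0K_j$. For every $j$ and $0<y\le1$, we have $\int_{\sigma\cap[0,y]}K_j\,d\omega\lesssim y$.
\end{lemma}

\begin{proof}
Let $Z_j\in\mathrm{SL}(2,\R)$ send the slope $i$ to the slope $\xi_j$. Then $\|Z_j\|_{\mathrm{HS}}^2=K_j$, and $Z_j^{-1}B_jZ_0$ is a rotation. This gives the first claim.

For $z\in\Hp$, the matrix $A_m(z)$ acts on slopes by $\xi\mapsto\xi/(1-z\xi)+mz$. It maps $\overline\Hp\cup\{\infty\}$ into $\Hp$. So the period map at site $j$ has one fixed point $\xi(z)\in\Hp$ and one fixed point $\xi^*(z)\in-\Hp$. The function
$$
H=-\frac1{\xi-\xi^*}+\frac1{1/\xi-1/\xi^*}
$$
is therefore Herglotz, and $\Im H=K_j/2$ inside the bands. For $z=iy$ with $y\le1$, each $A_m$ preserves a fixed segment $i[c,C]$. Hence $\xi(iy)\in i[c,C]$ and $|H(iy)|\lesssim1$. Now apply \eqref{e.herg}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t.main}]
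Let $y=c_1(\log N)^{-1/2}$ with $c_1$ small. By \eqref{e.low}, Lemma~\ref{l.K} and Chebyshev's inequality, there is a set $E\subset\sigma\cap[y/2,y]$ with $|E|\ge y/4$ on which
\begin{equation}\label{e.good}
K_0+K_N+\frac1N\sum_{j=0}^NK_j\le C .
\end{equation}
With free ends, $\mathbf l$ and $\mathbf r$ are bounded. So $\cT_N\gtrsim1$ on $E$, and $J_N\gtrsim y$.

Now let the ends be fixed, and put $D(\omega)=(1,-\omega)B_N(\omega)(0,1)^T$. For $\omega>0$, this function vanishes exactly when $\Phi-\omega^2M$ is singular. We have
$$
\omega\mathbf r=(1-i\gamma_R\omega)(1,-\omega)+O(\omega^2),\qquad \omega\mathbf l=-(1-i\gamma_L\omega)(0,1)^T+O(\omega^2),
$$
and therefore
\begin{equation}\label{e.D}
|\mathbf rB_N\mathbf l|\lesssim\omega^{-2}|D|+\|B_N\|\qquad(0<\omega\le1).
\end{equation}

Fix $\omega\in E$. Let $u$ be the Floquet solution, and let $\chi_j=\sin(\pi j/(N+1))$. Since $|u_j|^2\ge1/K_j$, \eqref{e.good} and the Cauchy--Schwarz inequality give $\|\chi u\|^2\gtrsim N$. On the other hand,
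$$
\big|\big((\Phi-\omega^2M)\chi u\big)_j\big|\lesssim N^{-2}|u_j|+\omega N^{-1}(|d_j|+|d_{j-1}|).
$$
So $\|(\Phi-\omega^2M)\chi u\|\lesssim(\omega/N)\|\chi u\|$. Hence $D$ has a zero $\omega'$ with $|\omega'-\omega|\le C_2/N$.

The matrix $B_N(\omega)^{-1}B_N(z)$ is the ordered product of the factors
$$
\mathrm{Id}+B_j(\omega)^{-1}\big(A_{m_j}(z)-A_{m_j}(\omega)\big)B_{j-1}(\omega).
$$
By Lemma~\ref{l.K} and \eqref{e.good}, it follows that $\|B_N(z)\|\lesssim1$ for complex $z$ with $|z-\omega|\le(C_2+2)/N$. Cauchy's estimate then gives $|D|\lesssim y^2$ within distance $y^2/N$ of $\omega'$. By \eqref{e.T} and \eqref{e.D}, $\cT_N\gtrsim1$ on that interval.

The set $E$ contains $\gtrsim yN$ points at mutual distances greater than $(2C_2+2)/N$. The corresponding intervals are disjoint, so $J_N\gtrsim yN\cdot y^2/N=y^3$.
\end{proof}

\subsection{Upper Bounds}

Put $\eta=(\log N)^3/N$, and write $E^\delta$ for the $\delta$-neighborhood of a set $E$.

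\begin{lemma}\label{l.off}
The integral of $\cT_N$ over $[1/\log N,\infty)\setminus\sigma^\eta$ is $O(1/N)$.
\end{lemma}

\begin{proof}
For $\omega\ge R$, the Neumann series around the diagonal of $G^{-1}$ gives $|G_{1N}|\lesssim3^{-N}\omega^{-2}$.

Let $\omega\in[1/\log N,R]\setminus\sigma^\eta$. The periodic operator $-\Delta-\omega^2M$ on $\ell^2(\Z)$ has an inverse of norm at most $1/(m_-\omega\eta)\lesssim N/(\log N)^2$. By \eqref{e.ct}, the entries of this inverse with $i\in\{0,1\}$ and $j\in\{N,N+1\}$ are $O(N^{-10})$. Up to sign, these entries are $u_i^-u_j^+/\mathcal W$, where $u^\pm$ are the solutions decaying at $\pm\infty$ and $\mathcal W$ is their Wronskian. Evaluating the Wronskian at $N$ gives
$$
|\mathcal W|\lesssim\omega^{-1}\|B_N\|\,\|(u_0^-,u_1^-)\|\,\|(u_N^+,u_{N+1}^+)\| .
$$
Thus $\|B_N\|\ge N^9$, and \eqref{e.T} completes the proof.
\end{proof}

Put $F(z)=zG_{11}(z)$. For $z\in\Hp$, the matrix $G(z)^{-1}/z=\Phi/z-zM-i\Gamma$ has imaginary part at most $-m_-\Im z-\Gamma$. Hence
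\begin{equation}\label{e.F}
F\text{ is Herglotz},\qquad |F|\le1/\gamma_L,\qquad \|G(z)\|\le\frac1{m_-|z|\Im z}.
\end{equation}
For real $\omega$ we have $\Im G_{11}=\omega(\gamma_L|G_{11}|^2+\gamma_R|G_{1N}|^2)$. Therefore
\begin{equation}\label{e.TF}
\cT_N\le4\gamma_L\Im F .
\end{equation}

\begin{lemma}\label{l.cube}
With fixed ends, $\int_0^y\cT_N\,d\omega\lesssim y^3$ for $2/N\le y\le1$.
\end{lemma}

\begin{proof}
By the Poisson formula,
$$
g(y):=G_{11}(iy)=\frac1\pi\int_\R\frac{\Im F(t)}{t^2+y^2}\,dt .
$$
Also, $1/g(y)$ is the minimum of $\langle u,(\Phi+y^2M+y\Gamma)u\rangle$ over vectors with $u_1=1$. This minimum is at least $1$. The trial vector $u_j=\max(1-(j-1)y,0)$ shows that it is at most $1+Cy$. Hence
$$
y\gtrsim g(0+)-g(y)\ge\frac1{2\pi y^2}\int_0^y\Im F(t)\,dt ,
$$
and the lemma follows from \eqref{e.TF}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t.main}]
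Choose $k$ with $Q_k\asymp\sqrt N$. By Lemma~\ref{l.escape}, $\sigma$ is contained in $\sigma_{U_k}\cup\sigma_{V_k}$, a union of $Q_k$ intervals. Passing to the $\eta$-neighborhood of this union adds measure at most $2\eta Q_k\le N^{-1/3}$. Each of $U_k,V_k$ is a word $W_i$ of length $\asymp\sqrt N$, so Theorem~\ref{t.bands} applies to both.

In particular, $|\sigma^\eta|\lesssim(\log N)^{-1/2}$. Together with Lemma~\ref{l.off} and $\cT_N\le1$, this proves (1).

Next let $y_1=C_3(\log\log N/\log N)^{1/2}$, with $C_3$ large. By \eqref{e.up}, $|\sigma^\eta\cap[y_1,\infty)|\lesssim(\log N)^{-2}$. Hence
\begin{equation}\label{e.tail}
\int_{y_1}^\infty\cT_N\,d\omega\lesssim(\log N)^{-2}.
\end{equation}
Lemma~\ref{l.cube} with $y=y_1$ now proves (2).
\end{proof}

\section{The Phase-Averaged Current}

For fixed ends, averaging over the phase removes the iterated logarithm.

\begin{theorem}\label{t.mean}
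With fixed ends, $\int_0^1J_N(\varphi)\,d\varphi\asymp(\log N)^{-3/2}$ for large $N$.
\end{theorem}

We compare the finite chain with half-line chains. Fix one periodic sequence $(m_j)$ with period $W_n$, and write $\langle\cdot\rangle$ for the average over $i$ modulo $Q$. Let $F_i$ be the function $F$ for the chain with masses $m_{i+1},\dots,m_{i+N}$. Let $F_i^\infty$ be its analogue for the half-line chain $m_{i+1},m_{i+2},\dots$, which has the same left end and no right bath. The bounds \eqref{e.F} hold on the half-line as well.

\begin{lemma}\label{l.avg}
For almost every small $\omega>0$,
$$
\langle\Im F_i^\infty(\omega)\rangle\lesssim
\begin{cases}\omega^2+\omega^3\langle K_i(\omega)\rangle&\text{if }\omega\in\sigma,\\ \omega&\text{if }\omega\notin\sigma.\end{cases}
$$
\end{lemma}

\begin{proof}
Let $u$ be the boundary value of the Floquet solution that decays at $+\infty$, and put $\zeta_i=u_{i+1}/u_i$. Then
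$$
F_i^\infty=\frac{\omega\zeta_i}{1-i\gamma_L\omega\zeta_i}.
$$
In the gaps $\zeta_i$ is real. In the bands $\zeta_i=1-\omega\bar\xi_i\in\Hp$. There, $\Re u$ changes sign each time $\arg u$ advances by $\pi$, and also each time the vector $(\Re u,\Re d)$ turns through $\pi$. Hence $\langle\arg\zeta_i\rangle=\theta_{W_n}/Q\lesssim\omega$ on $\sigma$.

Call $i$ a \emph{node} if $|u_i|\le\omega|d_i|/3$. If $i$ is not a node, then $|\zeta_i|\le4$, and so $\Im F_i^\infty\le\omega\Im\zeta_i+16\gamma_L\omega^2$. These sites contribute $O(\omega^2)$ to the average in both cases.

Products of at most $c/\omega$ consecutive matrices \eqref{e.A} are close to the identity if $c$ is small. If $i$ is a node and $1\le h\le c/\omega$, it follows that $|d_{i+h}-d_i|\le|d_i|/10$. Therefore
$$
|u_{i+h}|\ge\omega|d_i|\big(\tfrac9{10}h-\tfrac13\big)>\omega|d_{i+h}|/3 .
$$
Thus nodes are more than $c/\omega$ apart. Since $|F_i^\infty|\le1/\gamma_L$, they contribute $O(\omega)$. This settles the case $\omega\notin\sigma$.

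If $\omega\in\sigma$ and $i$ is a node, then $|\zeta_i|\le\frac43\omega|\xi_i|$. So
$$
\Im F_i^\infty\le\omega|\zeta_i|^2/\Im\zeta_i\le2\omega^2K_i .
$$
Moreover, $K_{i+h}\asymp K_i$ for $0\le h\le c/\omega$. Hence the nodes contribute $O(\omega^3\langle K_i\rangle)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.mean}]
The lower bound is contained in Theorem~\ref{t.main}. By (W3), the phase average is at most a constant times the average over the $Q$ shifts of the periodic sequence. Put $E=\sigma^\eta\cap[1/\log N,y_1]$. By Lemmas~\ref{l.off} and~\ref{l.cube}, \eqref{e.tail} and \eqref{e.TF}, it suffices to show that
$$
\Big\langle\int_E\Im F_i\,d\omega\Big\rangle\lesssim(\log N)^{-3/2}.
$$

Let $z=\omega+i\eta$ with $\omega\in E^\eta$. By \eqref{e.F}, the Green functions of the finite chain and of the half-line chain both have norm $\lesssim N/(\log N)^2$. Restrict the first column of the half-line Green function to the first $N$ sites. The result solves the equation of the finite chain, up to an error at the last site that is $O(N^{-10})$ by \eqref{e.ct}. Hence $|F_i(z)-F_i^\infty(z)|\le1/N$.

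Put $\eta'=\eta(\log N)^3$ and $E'=E^{\eta+\eta'}$. The Poisson kernel at height $\eta$ gives mass $1/2$ to $[-\eta,\eta]$, and mass at most $\eta/\eta'$ to the complement of $[-\eta',\eta']$. Since $F_i$ and $F_i^\infty$ are bounded Herglotz functions,
$$
\int_E\Im F_i\,d\omega\le2\int_{E^\eta}\Im F_i(\omega+i\eta)\,d\omega\le2\int_{E'}\Im F_i^\infty\,d\omega+O\big((\log N)^{-3}\big).
$$

We have $E'\subset[0,2y_1]\cap\sigma^{3\eta'}$. So Proposition~\ref{p.gaps} gives $|E'\setminus\sigma|\lesssim y_1^3\log\log N$. By Lemmas~\ref{l.avg} and~\ref{l.K},
$$
\Big\langle\int_{E'}\Im F_i^\infty\,d\omega\Big\rangle\lesssim\int_\sigma\omega^2\,d\omega+y_1^4+y_1^4\log\log N .
$$
The first term is $O((\log N)^{-3/2})$ by \eqref{e.mom}, and the other two are of smaller order.
\end{proof}

\appendix

\section{Background on Rotation Numbers, Sturmian Words and Resolvents}\label{a}

\subsection{Rotation Numbers}

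The universal cover of $\mathrm{SL}(2,\R)$ acts on the line of angles by increasing homeomorphisms that commute with the shift by $\pi$. This shift is a central element covering $-\mathrm{Id}$. The rotation number $\rot X=\lim X^k(0)/k$ is continuous, invariant under conjugation, and monotone in $X$. It is positive if and only if $X(t)>t$ for all $t$. If $X$ is elliptic, then $\frac12\tr X=\cos(\rot X)$. Otherwise $\rot X=\pi\ell$ with $\ell\in\Z$, and $(-1)^\ell\tr X\ge2$. Finally,
\begin{equation}\label{e.qm}
|\rot XY-\rot X-\rot Y|\le\pi .
\end{equation}
See \cite{Gh} for this material.

\subsection{Christoffel Words}

The proportions of $a$'s in $U_k$ and $V_k$ are Farey neighbors enclosing $\alpha$. The sequence $W_k^\infty$ codes the rotation by their mediant \cite{BLRS}. Since $\alpha$ has bounded partial quotients, each of the two moves is repeated only boundedly many times in a row. This has the following standard consequences.

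\begin{itemize}
\item[(W1)] We have $|U_k|\asymp|V_k|\asymp Q_k$ and $(1+c)Q_k\le Q_{k+1}\le2Q_k$.

\item[(W2)] For $n\ge k$, the word $W_n$ is a concatenation of $\asymp Q_n/Q_k$ copies of $U_k$ and $\asymp Q_n/Q_k$ copies of $V_k$. If $n-k\ge C$, the product of the elementary matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ of the moves from level $k$ to level $n$, taken in forward or reverse order, has all entries $\asymp Q_n/Q_k$.

\item[(W3)] If $Q_n>N$, every word $m_1\dots m_N$ arising from some phase occurs in $W_n^\infty$. Each such word arises from a set of phases of measure $\lesssim1/N$.
\end{itemize}

For (W3), note that the word is determined by the position of $\varphi$ among the points $-j\alpha$, $1\le j\le N+1$. The cyclic order of these points does not change when $\alpha$ is replaced by the mediant at level $n$. The arcs between them have length $\lesssim1/N$ by the three-distance theorem.

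\subsection{Herglotz Functions and Resolvents}

A Herglotz function is a holomorphic map $H:\Hp\to\Hp$. Its imaginary part dominates the Poisson integral of its boundary values, with equality if $H$ is bounded. In particular,
\begin{equation}\label{e.herg}
\int_0^y\Im H(t)\,dt\le2\pi y\,\Im H(iy).
\end{equation}

Let $\mathcal H$ be a bounded tridiagonal operator on an interval of $\Z$, with off-diagonal entries $-1$ and a complex diagonal. If $\|\mathcal H^{-1}\|\le1/\delta$ with $0<\delta\le1$, the Combes--Thomas estimate \cite{CT} states that
\begin{equation}\label{e.ct}
|\mathcal H^{-1}(i,j)|\le(2/\delta)\,e^{-\delta|i-j|/8}.
\end{equation}
Indeed, conjugating by an exponential weight of rate $\delta/8$ changes $\mathcal H$ by at most $\delta/2$ in norm.

\end{document}
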